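\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Lk}{Lk}
\def\x{\hat{x}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\Sph{\mathbb{S}}

\title[A cyclic cover obstruction]
{A cyclic cover obstruction to embedding $2$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Avramidi and Nguyen-Phan that their
$2$-complexes $X_k$, for odd $k>1$, have zero van Kampen obstruction and no PL
embedding in $\R^4$. The non-embedding comes from a single intersection number
in a finite cyclic cover. The proof also rules out topological embeddings,
which answers a question of theirs.
\end{abstract}
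\maketitle

\section{Introduction}\label{intro}

In 1933, van Kampen \cite{vK} showed how to obstruct embeddings of a finite
$n$-complex in $\R^{2n}$ by counting the crossings of disjoint simplices under
a generic map. His obstruction decides the embedding problem in every dimension
except $n=2$. In that dimension, Freedman, Krushkal and Teichner \cite{FKT}
built complexes that pass van Kampen's test and still fail to embed. They start
with two copies of the $2$-skeleton of the $6$-simplex, make a hole in each,
and attach a disk along a commutator of the two holes.

Avramidi and Nguyen-Phan \cite{ANP} found a second family of such complexes, in
which the product of the two holes is made into a $k$-th power. Their proof of
non-embedding uses a triangulation theorem of Akin to put a PL embedding into a
normal form, and the Conway--Gordon theorem to read off linking numbers. It then
passes to nilpotent quotients by a theorem of Stallings, and ends with a theorem
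of Baumslag on powers in $p$-groups (or with an explicit $p$-group). In this
paper we give a proof that needs none of these steps. It uses only van Kampen's
method, Alexander duality and covering spaces.

\subsection*{Main result}
Let $D\subset\mathbb C$ be the closed unit disk, let $D'\subset D$ be the
concentric disk of radius $1/2$, and put $\omega=e^{2\pi i/k}$. The ingredients
of the complex $X_k$ of \cite{ANP} are as follows.
\begin{itemize}
\item[.] $\Delta_6^2$ is the $2$-skeleton of the simplex with vertices
$x_0,\dots,x_6$, and $A$ is $\Delta_6^2$ without the open triangle $x_4x_5x_6$.
The boundary of this triangle is a loop $u$, based at $x_6$.
\item[.] $\hat A$ is a second copy of $A$, in which every name carries a hat,
and $\bowtie$ is the union of $A$, $\hat A$ and an edge $e$ from $x_6$ to $\x_6$.
\item[.] $P_k$ is the pseudo-projective plane, the quotient of $D$ by
$z\sim\omega z$ for $z\in\partial D$.
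\end{itemize}
Then
\[
X_k\;=\;\bowtie\;\cup_\gamma\;(P_k-\operatorname{int}D'),
\]
where $\partial D'$ is attached along the loop $\gamma=u*e*\hat u*e^{-1}$. We
fix any triangulation of $X_k$ in which $\bowtie$ is a subcomplex.

\begin{theorem}\label{main}
For every $k>1$, the complex $X_k$ has no topological embedding in $\R^4$. For
odd $k$, its van Kampen obstruction is zero.
\end{theorem}

With ``PL'' in place of ``topological'', this is the main theorem of \cite{ANP}.
The topological case is Question 2 of that paper.

Here is the idea. The complex $X_k$ contains two disjoint spheres $S$ and
$\hat S$, and an image of the disk $D$ that touches each of them once. Given an
embedding, we lift the punctured disk to a suitable cyclic cover of
$\Sph^4-\hat S$. Because of the $k$-fold symmetry of $\partial D$, two different
lifts have the same boundary. Together they form an open annulus whose
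intersection number with a lift of $S$ is odd. But in a cover of prime power
degree all such intersection numbers are zero.

\subsection*{On earlier work}
The examples, and the plan of playing the two spheres against the
pseudo-projective plane, are from \cite{ANP}. The material of Section
\ref{vankampen} is classical; see \cite{vK} and \cite{FKT}. Lemma \ref{cover} is
a standard fact from Smith theory, familiar in knot theory from the work of
Casson and Gordon \cite{CG}. Lifting one component of a link to a prime power
cover defined by another is a known technique in link concordance, due to
Cochran and Orr \cite{CO} and now called covering link calculus (see \cite{CP}).
Our cover also has an algebraic precursor in the group
$(\Z/p)^{p^j}\rtimes\Z/p^{j+1}$ that appears in a remark in Section 3 of
\cite{ANP}. What we add is the annulus argument of Section \ref{annulus} and the
short treatment of the van Kampen obstruction in Section \ref{vanishing}.

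\subsection*{Conventions}
Homology is singular, with integer coefficients unless others are shown.
Surfaces are oriented. Every $4$-manifold $M$ below is an open subset of
$\Sph^4$ or a cover of one, with the induced orientation. Let $g\colon F\to M$
be a continuous map of a compact surface and let $c$ be a $2$-cycle in
$M-g(\partial F)$. The intersection number $g\cdot c$ is the signed count of
crossings after a small perturbation into general position. We use the following
textbook facts (\cite[Chapter X]{ST}, \cite[Proposition 2B.1]{Hatcher}), which
need no PL hypothesis.
\begin{itemize}
\item[(a)] The number $g\cdot c$ is additive in $c$ and depends only on the
class of $c$ in $H_2(M-g(\partial F))$. It is unchanged by small perturbations,
and can be computed in any neighborhood of the points where $g$ meets $c$.
\item[(b)] If $S\subset\Sph^4$ is homeomorphic to the $2$-sphere, then
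$\Sph^4-S$ has the homology of a circle. The linking number identifies
$H_1(\Sph^4-S)$ with $\Z$. It is given by $\Lk(\ell,S)=g\cdot S$, where $g$ is
any map of a disk into $\Sph^4$ with boundary loop $\ell$.
\item[(c)] A proper map $h$ of an open annulus into $M$ defines a homomorphism
$H_2(M)\to\Z$, $c\mapsto h\cdot c$. (Cycles and homologies have compact support,
so one can cut off the ends of the annulus and apply (a).)
\end{itemize}

\section{Background on van Kampen's obstruction}\label{vankampen}

This section recalls the definition of the obstruction and two classical
consequences of it.

\subsection{Van Kampen vectors}
Let $X$ be a finite simplicial $2$-complex with oriented simplices. We consider
integer vectors indexed by the unordered pairs $\{\sigma,\tau\}$ of disjoint
triangles of $X$. A generic PL map $f\colon X\to\R^4$ gives the \emph{van Kampen
vector} $V_f$, whose entries are the intersection numbers
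$f(\sigma)\cdot f(\tau)$.

For a $2$-cochain $\varphi$ and a triangle $\tau$, let $\varphi\times\tau$ be
the vector with entry $\varphi(\sigma)$ at $\{\sigma,\tau\}$ for each $\sigma$
disjoint from $\tau$, and with all other entries zero. Write $\sigma^*$ for the
cochain dual to a simplex $\sigma$. The \emph{finger move vectors} are the
vectors $(\delta\varepsilon^*)\times\tau$, where $\varepsilon$ is an edge and
$\tau$ is a triangle. Such a vector records the effect of pushing $\tau$ across
$\varepsilon$, and it is zero if $\varepsilon$ meets $\tau$. Let $\mathcal W$ be
the group generated by the finger move vectors. By linearity, $\mathcal W$
contains $\varphi\times\tau$ whenever $\varphi$ is a coboundary.

\begin{theorem}[van Kampen \cite{vK}, see also \cite{FKT}]\label{vkthm}
If $f,f'\colon X\to\R^4$ are generic PL maps, then $V_f-V_{f'}\in\mathcal W$.
\end{theorem}

The \emph{van Kampen obstruction} of $X$ is the class of $V_f$ modulo
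$\mathcal W$. Composing $f$ with a reflection of $\R^4$ changes the sign of
$V_f$, so
\begin{equation}\label{two}
2V_f\in\mathcal W.
\end{equation}

\subsection{The complex $A$ embeds, and is always linked}
Let $S\subset A$ be the boundary of the tetrahedron $x_0x_1x_2x_3$. This is a
$2$-sphere disjoint from $u$.

\begin{lemma}\label{odd}
The complex $A$ embeds PL in $\R^4$. For every topological embedding $f$ of $A$
in $\R^4$, the number $\Lk(f(u),f(S))$ is odd.
\end{lemma}

\begin{proof}
Place the triangles $x_1x_2x_3$ in $\R^2\times0$ and $x_4x_5x_6$ in
$0\times\R^2$, each with the origin in its interior, and let $\Pi$ be their
convex hull. Then $\partial\Pi$ is the join of their boundaries, so it contains
every other simplex of $\Delta_6^2$ that does not involve $x_0$. The simplices
involving $x_0$ lie in the cone $x_0*\partial\Pi$. This gives a PL map of
$\Delta_6^2$ into the $4$-sphere $\Pi\cup(x_0*\partial\Pi)$ and hence, after
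deleting a point, into $\R^4$. Its only double point is the transverse crossing
of $x_1x_2x_3$ with $x_4x_5x_6$. In particular, it embeds $A$.

The entries of the van Kampen vector of this map have odd sum. An edge and a
disjoint triangle of $\Delta_6^2$ use five of the seven vertices, so every
nonzero finger move vector has exactly two nonzero entries, each $\pm1$. By
Theorem \ref{vkthm}, the entries of \emph{every} van Kampen vector of
$\Delta_6^2$ have odd sum.

Now extend the given embedding $f$ continuously over $x_4x_5x_6$. Approximate
the extension by a generic PL map $f'$, so closely that disjoint simplices of
$A$ still have disjoint images and $f'(x_4x_5x_6)\cdot f'(S)=\Lk(f(u),f(S))$.
The only entries of $V_{f'}$ that can be nonzero pair $x_4x_5x_6$ with a
triangle disjoint from it, that is, with one of the four faces of $S$. So the
sum of the entries is congruent to $\Lk(f(u),f(S))$ modulo $2$.
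\end{proof}

\section{The complexes $X_k$ (and why they do not embed)}\label{proof}

We now prove Theorem \ref{main}. Its first assertion rests on the following
statement about a disk and two spheres, which we apply first and prove in
Section \ref{annulus}.

\begin{proposition}\label{key}
Let $k>1$, and let $S,\hat S\subset\Sph^4$ be disjoint, topologically embedded
$2$-spheres. Let $g\colon D\to\Sph^4$ be a continuous map with
$g(\omega z)=g(z)$ for all $z\in\partial D$. Suppose that $g^{-1}(S)=\{o\}$ and
$g^{-1}(\hat S)=\{\hat o\}$ for interior points $o,\hat o$ of $D$. Then
$g\cdot S=0$ or $g\cdot\hat S=0$.
\end{proposition}

\subsection{There is no embedding when $k>1$}\label{noembedding}
We define a map $g\colon D\to X_k$. On $D-\operatorname{int}D'$ it is the
quotient map. Thus $g(\omega z)=g(z)$ on $\partial D$, and $\partial D'$
consists of four arcs that map to $u$, $e$, $\hat u$ and $e^{-1}$. Join the ends
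of the first arc by a chord, and likewise the ends of the third. The chords cut
$D'$ into two caps and a band. Collapse the band onto $e$, sending the chords to
$x_6$ and $\x_6$. The boundaries of the caps now map to $u$ and $\hat u$. Extend
over the caps by coning, sending an interior point $o$ of the first to $x_0$ and
an interior point $\hat o$ of the second to $\x_0$.

The cone $x_0*u\subset A$ meets $S$ only at $x_0$, and $\x_0*\hat u$ meets
$\hat S$ only at $\x_0$. The band and $D-\operatorname{int}D'$ miss both
spheres. Hence $g^{-1}(S)=\{o\}$ and $g^{-1}(\hat S)=\{\hat o\}$.

Suppose that $X_k$ is topologically embedded in $\R^4\subset\Sph^4$, and
identify it with its image. Computing on the caps, we get
\[
g\cdot S=\pm\Lk(u,S),\qquad g\cdot\hat S=\pm\Lk(\hat u,\hat S).
\]
Both numbers are odd by Lemma \ref{odd}. This contradicts Proposition \ref{key}.
\qed

\subsection{Proof of Proposition \ref{key}}\label{annulus}
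We need one fact about covers.

\begin{lemma}\label{cover}
Let $q$ be a power of a prime $p$, and let $\tilde Y\to Y$ be a regular cover
with deck group $\Z/q$. If $H_2(Y;\F_p)=0$, then every homomorphism
$H_2(\tilde Y)\to\Z$ is zero.
\end{lemma}

\begin{proof}
Let $T$ generate the deck group and put $t=T-1$. The singular chain complex
$C=C_*(\tilde Y;\F_p)$ is free over $\F_p[T]/(T^q-1)=\F_p[t]/(t^q)$. So each
successive quotient of the filtration
\[
C\supset tC\supset\dots\supset t^qC=0
\]
is isomorphic to $C/tC=C_*(Y;\F_p)$, and therefore has $H_2=0$. The long exact
sequences give $H_2(\tilde Y;\F_p)=0$. It follows that multiplication by $p$ is
onto on $H_2(\tilde Y)$. Hence the image of a homomorphism to $\Z$ is divisible
by every power of $p$, so it is zero.
\end{proof}

Assume that $g\cdot\hat S\neq0$. We will show that $g\cdot S=0$.

\medskip\noindent\textbf{The cover.}
Put $Y=\Sph^4-\hat S$. The map $g$ sends the counterclockwise arc of
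$\partial D$ from $z$ to $\omega z$ to a loop in $Y$. The linking number $m$ of
this loop with $\hat S$ does not depend on $z$. Since $k$ such arcs make up
$\partial D$, we have $km=g\cdot\hat S\ne0$. Choose a prime $p$ dividing $k$,
and let $q$ be the largest power of $p$ dividing $km$. Then
\[
q\mid km\qquad\text{and}\qquad q\nmid m.
\]
Let $\pi\colon\tilde Y\to Y$ be the $q$-fold cyclic cover defined by the linking
number with $\hat S$ modulo $q$. Let $T$ be the generator of the deck group such
that a loop with linking number $n$ lifts to paths from $y$ to $T^ny$.

\medskip\noindent\textbf{The annulus.}
The fundamental group of $D-\hat o$ is generated by $\partial D$, whose image
has linking number $km$. Since $q\mid km$, the restriction of $g$ lifts to a map
$\tilde g\colon D-\hat o\to\tilde Y$, and
\begin{equation}\label{rotate}
\tilde g(\omega z)=T^m\tilde g(z)\qquad\text{for all }z\in\partial D.
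\end{equation}
Take two copies of $D-\hat o$, and glue each boundary point $z$ of the second to
the point $\omega z$ of the first. The result is an open annulus, which we
orient to agree with the first copy. By \eqref{rotate}, there is a continuous
map $h$ from this annulus to $\tilde Y$ that equals $\tilde g$ on the first copy
and $T^m\tilde g$ on the second. The map $h$ is proper, because $g(z)$ leaves
every compact subset of $Y$ as $z\to\hat o$.

\medskip\noindent\textbf{The intersection number.}
Since $S$ is simply connected, $\pi^{-1}(S)$ consists of $q$ disjoint spheres,
which the deck group permutes freely. Let $\tilde S$ be the one containing
$\tilde g(o)$. The annulus meets $\pi^{-1}(S)$ only at the two copies of $o$.
The first maps into $\tilde S$. The second maps into $T^m\tilde S$, which is a
different sphere because $q\nmid m$. So the annulus meets $\tilde S$ only at the
first copy of $o$. Near $\tilde g(o)$, the map $\pi$ is an orientation
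preserving homeomorphism that carries $\tilde S$ to $S$ and $\tilde g$ to $g$.
Therefore
\[
h\cdot\tilde S=g\cdot S.
\]
On the other hand, $H_2(Y;\F_p)=0$ by (b). So Lemma \ref{cover} says that the
homomorphism $c\mapsto h\cdot c$ of (c) is zero. Hence $g\cdot S=0$. \qed

\subsection{The obstruction vanishes when $k$ is odd}\label{vanishing}
By Lemma \ref{odd}, we can embed $A$ and $\hat A$ in disjoint balls in $\R^4$.
Extend this to a generic PL map $f\colon X_k\to\R^4$ in any way. Disjoint
triangles of $\bowtie$ have disjoint images, so $V_f$ is an integer combination
of vectors $\sigma^*\times\tau$ with $\sigma\not\subset{\bowtie}$. For such
$\sigma$, the cochain $\sigma^*$ represents a class in
\[
H^2(X_k,\bowtie)\cong H^2(P_k,D')\cong H^2(P_k)\cong\Z/k.
\]
Thus $k\sigma^*$ is a coboundary, and $k\sigma^*\times\tau\in\mathcal W$. It
follows that $kV_f\in\mathcal W$. Since $k$ is odd and $2V_f\in\mathcal W$ by
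\eqref{two}, we conclude that $V_f\in\mathcal W$. This completes the proof of
Theorem \ref{main}. \qed

\subsection*{Two remarks on the proof}

\begin{remark}
The degree $q$ of the cover is chosen after the embedding is given. It is the
$p$-part of $\Lk(\hat u,\hat S)$. This fits with Section 4 of \cite{ANP}, where
the obstruction is hidden in deeper and deeper nilpotent quotients by making
this linking number a higher and higher power of $k$.
\end{remark}

\begin{remark}
We used that the cone $x_0*u$ meets $S$ only at $x_0$, and likewise with hats.
This is a condition on adjacent triangles, so the argument does not apply to
maps that only keep disjoint simplices apart.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ANP}
G. Avramidi and T. T. Nguyen-Phan,
\emph{Fungible obstructions to embedding $2$-complexes},
arXiv:2105.10984 (2021).

\bibitem{CG}
A. J. Casson and C. McA. Gordon,
\emph{Cobordism of classical knots},
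\`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986,
181--199.

\bibitem{CP}
J. C. Cha and M. Powell,
\emph{Covering link calculus and the bipolar filtration of topologically slice
links}, Geom. Topol. \textbf{18} (2014), 1539--1579.

\bibitem{CO}
T. D. Cochran and K. E. Orr,
\emph{Not all links are concordant to boundary links},
Ann. of Math. (2) \textbf{138} (1993), 519--554.

\bibitem{FKT}
M. H. Freedman, V. S. Krushkal and P. Teichner,
\emph{Van Kampen's embedding obstruction is incomplete for $2$-complexes in
$\R^4$}, Math. Res. Lett. \textbf{1} (1994), 167--176.

\bibitem{Hatcher}
A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{ST}
H. Seifert and W. Threlfall, \emph{A textbook of topology},
Academic Press, 1980.

\bibitem{vK}
E. R. van Kampen, \emph{Komplexe in euklidischen R\"aumen},
Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 72--78; correction, 152--153.

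\end{thebibliography}

\end{document}
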